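\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\DeclareMathOperator{\kod}{kod}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Yu}{Yu}
\DeclareMathOperator{\ks}{ks}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
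\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\spe}{sp}

\title[Rational maps from symmetric products and powers]{On rational maps from symmetric products and powers of general curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a very general curve of genus $g$. For $k\leq g-2$ we prove that a dominant rational map from the $k$-th symmetric product of $C$ to a positive-dimensional variety of non-negative Kodaira dimension is birational. The bound is sharp for every $k\geq 2$. We also determine all the varieties of non-negative Kodaira dimension dominated by $C^k$ when $g\geq 2k+2$, and by products of such varieties.
\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a very general curve of genus $g\geq 2$. It is classical that every field strictly between $\bC$ and $\bC(C)$ is rational, and one would like to know the corresponding statement for very general varieties of higher dimension. Surfaces in $\bP^3$ were studied by Guerra and Pirola \cite{GP} and by Lee and Pirola \cite{LP1}. Bastianelli and Pirola \cite{BP} showed that a product of two very general curves of genera $\geq 7$ and $\geq 2$ dominates no other surface of general type. Lee and Pirola \cite{LP2} then excluded all non-ruled targets, when the genera are $\geq 7$ and $\geq 3$. They also proved that for $g\geq 10$ a surface dominated with degree $>1$ by the symmetric square of $C$ is rational.

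These proofs use Hodge theory to reduce to targets with $p_g=q=0$. They continue with the classification of surfaces and a count of moduli, and neither tool is available in higher dimension. For hypersurfaces of higher dimension, Lee, Luo and Zhang \cite{LLZ} have obtained results on morphisms.

Here we give a method that works in every dimension and needs from the target only one pluricanonical form. Write $C^{(k)}$ for the $k$-th symmetric product of $C$. The principal result is the following.

\begin{theorem}\label{A}
($=$Theorem \ref{sym}) Let $C$ be a very general curve of genus $g$ and let $1\leq k\leq g-2$. Let $f:C^{(k)}\dashrightarrow Y$ be a dominant rational map to a smooth projective variety with $\dim Y>0$ and $\kod(Y)\geq 0$. Then $f$ is birational.
\end{theorem}

For $k\geq 2$ the conclusion fails whenever $k\geq g-1$ (Example \ref{sharp}). For $k=2$ the theorem lowers the bound $g\geq 10$ of \cite{LP2} to the optimal one, $g\geq 4$.

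The proof has three steps. As in \cite{LP2} we iterate Kodaira--Spencer classes, but we pair them with bicanonical forms. When $f$ is generically finite, this shows that every bicanonical form vanishing on the ramification divisor comes from $Y$. For maps from a curve to $\bP^1$ this is the vanishing behind Petri's theorem for pencils (cf. \cite{AC}). In the second step we let $C$ acquire a tail of genus two. From a root of a pluricanonical form of $Y$ we construct, by generic vanishing, a bicanonical form concentrated on one component of the special fibre. Since this form comes from $Y$, a whole fibre of $f$ specializes into that component and avoids the tail. The third step compares this with the strong Franchetta theorem and concludes that $Y$ is irregular.

The idea of combining roots of pluricanonical forms with iterated Kodaira--Spencer maps is due to Viehweg and Zuo \cite{VZ}. Our way of locating a form on a degeneration is the weight function of Kontsevich--Soibelman and Musta\c{t}\u{a}--Nicaise \cite{MN}.

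In the final section we allow several curves and Cartesian powers.

\begin{theorem}\label{B}
($=$Theorem \ref{prod}) Let $(C_1,\dots,C_r)$ be a very general tuple of curves of genera $g_i$, and let $X=X_1\times\dots\times X_r$, where for each $i$ either
\begin{enumerate}
\item $X_i=C_i^{(k_i)}$ and $g_i\geq k_i+2$, equality being allowed for at most one $i$, or
\item $X_i=C_i^{k_i}$ and $g_i\geq 2k_i+2$.
\end{enumerate}
Then every dominant rational map from $X$ to a variety of non-negative Kodaira dimension is birationally a projection onto a subproduct, followed by the quotient by a group of permutations of equal factors.
\end{theorem}

Both theorems of \cite{LP2} are special cases. We do not classify the images of $C^{(k)}$ for $k\geq g-1$, and we do not claim that the bounds in Theorem \ref{B} are optimal. The non-birational images in Theorem \ref{A} are rationally connected if they have dimension at most three. In higher dimension this conclusion depends on the nonvanishing conjecture (Corollary \ref{rc}), which is used nowhere else.

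All varieties are complex. We call $(C_1,\dots,C_r)$ \emph{very general} if its point in $\prod M_{g_i}$ lies on no proper closed subset defined over $\overline\bQ$. In that case the Jacobians satisfy ${\rm End}\,J(C_i)=\bZ$ and ${\rm Hom}(J(C_i),J(C_j))=0$ for $i\neq j$. An \emph{$m$-canonical form} on an $n$-dimensional variety $Z$ is an element of $(\Omega^n_{\bC(Z)})^{\otimes m}$, so it may have poles. If $h:Z\dashrightarrow Z'$ is dominant and generically finite, the trace of such forms is defined by $\Tr_h(\phi\, h^*\tau)=\Tr_{\bC(Z)/\bC(Z')}(\phi)\,\tau$. The integral and fractional parts of a $\bQ$-divisor $D$ are $\lfloor D\rfloor$ and $\{D\}$.

\section{Bicanonical forms}

The aim of this section is Theorem \ref{irr}, which produces one-forms on the target. We treat all the varieties of Theorem \ref{B} together.

\begin{definition}
A product $X=X_1\times\dots\times X_r$ as in Theorem \ref{B}, with all $k_i\geq1$, is called admissible. A factor $C_i^{(g_i-2)}$ is called critical. We set $\bar X=\prod C_i^{(k_i)}$ and denote by $\rho=(\rho_1,\dots,\rho_r):X\to\bar X$ the natural map.
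\end{definition}

For Theorem \ref{A} one only needs the case where $r=1$ and $\rho$ is the identity.

\subsection{The Yukawa coupling}

Let $\cZ\to S$ be a smooth projective family of $n$-folds, let $Z$ be the fibre over $s\in S$, and let $\ks_Z:T_sS\to H^1(Z,T_Z)$ be the Kodaira--Spencer map. For $\xi\in T_sS$ the power $\ks_Z(\xi)^n$ lies in $H^n(Z,-K_Z)$, the Serre dual of $H^0(Z,2K_Z)$. Thus $\sigma\in H^0(Z,2K_Z)$ defines a polynomial on $T_sS$,
\[\Yu_Z(\sigma)(\xi)=\langle\sigma,\ks_Z(\xi)^n\rangle .\]

\begin{lemma}\label{funct}
Let $\cZ\to\cZ'$ be a morphism of smooth projective families of $n$-folds over $S$. Assume that the induced map $h:Z\to Z'$ is surjective, and let $R$ be its ramification divisor. If $\sigma\in H^0(Z,2K_Z-R)$, then $\Tr_h\sigma$ is regular and
\[\Yu_Z(\sigma)=\Yu_{Z'}(\Tr_h\sigma).\]
\end{lemma}
\begin{proof}
We have $dh(\ks_Z(\xi))=h^*\ks_{Z'}(\xi)$ in $H^1(Z,h^*T_{Z'})$. If $j=\det dh$, it follows that $j\cdot\ks_Z(\xi)^n=h^*\ks_{Z'}(\xi)^n$ in $H^n(Z,-h^*K_{Z'})$. Write $\sigma=j\sigma_0$ with $\sigma_0\in H^0(Z,K_Z+h^*K_{Z'})$. Then $\Tr_h\sigma$ is the image of $\sigma_0$ under the map induced by the trace $h_*\omega_Z\to\omega_{Z'}$, and this map is Serre dual to $h^*$. Hence
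\[\langle\sigma,\ks_Z(\xi)^n\rangle=\langle\sigma_0,h^*\ks_{Z'}(\xi)^n\rangle=\langle\Tr_h\sigma,\ks_{Z'}(\xi)^n\rangle.\qedhere\]
\end{proof}

In particular $\Yu_Z(h^*\tau)=\deg h\cdot\Yu_{Z'}(\tau)$ for $\tau\in H^0(Z',2K_{Z'})$.

Now let $S$ be a variety which is \'etale over the open set of $\prod M_{g_i}$ where the curves have no automorphisms. Let $\cX\to S$ be the family of the varieties $X$. A \emph{family of maps of degree $d$} over $S$ consists of smooth projective families $\widetilde\cX$ and $\cY$ with connected fibres, and of $S$-morphisms
\[\cX\longleftarrow\widetilde\cX\stackrel{F}\longrightarrow\cY,\]
which on every fibre are, respectively, birational and generically finite of degree $d$.

\begin{proposition}\label{yuk}
Let $f:\widetilde X\to Y$ be any member of a family of maps of degree $d$, and let $R$ be its ramification divisor. Then every $\sigma\in H^0(\widetilde X,2K_{\widetilde X}-R)$ satisfies
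\[d\,\Tr_\rho\sigma=\Tr_\rho(f^*\Tr_f\sigma).\]
In particular, if $\rho$ is the identity, then $\sigma\in f^*H^0(Y,2K_Y)$.
\end{proposition}
\begin{proof}
The form $\sigma'=d\cdot\sigma-f^*\Tr_f\sigma$ vanishes on $R$ and $\Tr_f\sigma'=0$. We regard it as an element of $H^0(X,2K_X)$, and we let $\tau$ be its pull-back to $P=\prod C_i^{k_i}$. Lemma \ref{funct} gives $\Yu_{\widetilde X}(\sigma')=0$, and then $\Yu_X(\sigma')=0$ and $\Yu_P(\tau)=0$.

We have $T_sS=\bigoplus H^1(C_i,T_{C_i})$ and $H^0(P,2K_P)=\bigotimes H^0(C_i,2K_{C_i})^{\otimes k_i}$. The class $\ks_P(\xi_1,\dots,\xi_r)$ is a sum of $n=\dim P$ commuting classes of square zero, one for each factor of $P$. Therefore
\[\Yu_P(\tau)(\xi_1,\dots,\xi_r)=\pm\, n!\,\langle\tau,\xi_1^{\otimes k_1}\otimes\dots\otimes\xi_r^{\otimes k_r}\rangle .\]
Since the $\xi_i$ are arbitrary, the symmetrization of the tensor $\tau$ under $\prod\mathfrak S_{k_i}$ is zero. On bicanonical forms this group acts by permuting the tensor factors, without signs. So the trace of $\tau$ under $P\to\bar X$ vanishes. This trace equals $\deg(P/X)\Tr_\rho\sigma'$.
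\end{proof}

\subsection{Roots of pluricanonical forms}

We now construct forms to which Proposition \ref{yuk} applies. A \emph{divisor over} a projective variety $Z$ is a prime divisor $E$ on a smooth projective model of $Z$, identified with its valuation. For an $m$-canonical form $\tau$ we put
\[A_E(\tau)=\ord_E(\tau)+m .\]
If $A_E(\tau)\geq0$, the Poincar\'e residue $\tau_E$ is an $m$-canonical form on $E$. It is nonzero exactly when $A_E(\tau)=0$.

Let $h:Z\dashrightarrow Z'$ be dominant and generically finite. Every divisor $E$ over $Z$ lies above a divisor $G$ over $Z'$, with a ramification index $e_E$ and a generically finite map $h_E:E\dashrightarrow G$. A local generator of the logarithmic top forms along $G$ pulls back to a local generator along $E$. Therefore
\begin{equation}\label{weights}
A_E(h^*\tau)=e_EA_G(\tau),\qquad A_G(\Tr_h\sigma)\geq\min_{E\text{ above }G}\frac{A_E(\sigma)}{e_E}.
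\end{equation}
When the residues on the right-hand sides are defined, we also have
\begin{equation}\label{residues}
(h^*\tau)_E=e_E^m\,h_E^*\tau_G,\qquad(\Tr_h\sigma)_G=\sum_{E\text{ above }G}e_E^{1-m}\Tr_{h_E}\sigma_E .
\end{equation}

\begin{definition}
Let $\theta\neq0$ be an $m$-canonical form on $Z$. We denote by $V(Z,\theta)$ the space of bicanonical forms $\sigma$ such that $A_E(\sigma)>\frac1mA_E(\theta)$ for every divisor $E$ over $Z$.
\end{definition}

The condition says that the multivalued top form $\sigma/\theta^{1/m}$ is square integrable. By (\ref{weights}), pull-back and trace map the spaces $V(Z',\theta)$ and $V(Z,h^*\theta)$ into each other.

Choose a smooth model $Z$ on which $D=\frac1m\dv\theta$ has simple normal crossing support. The pair $(Z,\{D\})$ is klt, so it suffices to test the condition on the prime divisors of this model. Hence
\begin{equation}\label{sheaf}
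V(Z,\theta)=H^0(Z,\cF),\qquad\cF=\cO_Z(2K_Z-\lfloor D\rfloor).
\end{equation}
We have $m(K_Z-\lfloor D\rfloor)\sim m\{D\}$. Let $c:Z^+\to Z$ be a resolution of the associated cyclic covering, which may be disconnected. Then $R^ic_*\omega_{Z^+}=0$ for $i>0$, and $\cF$ is a direct summand of $c_*\omega_{Z^+}$ (see \cite[\S3]{EV}).

Suppose that $f:\widetilde X\to Y$ is as in Proposition \ref{yuk} and that $\theta$ is regular on $Y$. Then $\frac1m\dv f^*\theta\geq R$, and so
\begin{equation}\label{inR}
V(X,f^*\theta)\subset H^0(\widetilde X,2K_{\widetilde X}-R).
\end{equation}

The first two parts of the next lemma adapt results of Ein--Lazarsfeld \cite{EL} and Pareschi--Popa \cite{PP2} on the canonical bundle.

\begin{lemma}\label{nonvan}
Let $a:Z\to A$ be a morphism to an abelian variety which is generically finite onto its image. Let $\theta\neq0$ be any $m$-canonical form on $Z$.
\begin{enumerate}
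\item If the stabilizer of $a(Z)$ in $A$ is finite, then $V(Z,\theta)\neq0$.
\item If $A$ is simple and $1\leq\dim Z\leq\dim A-2$, then $\dim V(Z,\theta)\geq2$.
\item If $Z=A$ is simple and some coefficient of $\dv\theta$ on $A$ is not divisible by $m$, then $V(A,\theta)\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Pass to a model as in (\ref{sheaf}) and set $\cG=a_*\cF\neq0$. Recall that a sheaf on $A$ is \emph{M-regular} if, for each $i>0$, the set of $\alpha\in\Pic^0(A)$ for which its twist by $\alpha$ has $H^i\neq0$ is of codimension $>i$. Direct summands inherit this property. A nonzero M-regular sheaf has $h^0\geq\chi>0$ by \cite{PP1}.

The decomposition theorem of Chen and Jiang \cite[Theorem 1.1]{CJ} says that
\[(ac)_*\omega_{Z^+}=\bigoplus_jp_j^*\cG_j\otimes\alpha_j,\]
where the $p_j:A\to A_j$ are quotients with connected fibres, the $\cG_j$ are M-regular on $A_j$, and $\alpha_j\in\Pic^0(A)$. The sheaf $\cG$ is a direct summand of the left-hand side.

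(1) The left-hand side is torsion free on $a(Z)$. Hence every nonzero summand has support $a(Z)$, which is then invariant under $\ker p_j$. So all the $p_j$ are isomorphisms, and $(ac)_*\omega_{Z^+}$ and $\cG$ are M-regular.

(2) By the proof of (1) it is enough to exclude $\chi(\cG)=1$. For $i>0$ the locus $\{\alpha: H^i(Z^+,\omega_{Z^+}\otimes (ac)^*\alpha)\neq0\}$ is a proper subset of $\Pic^0(A)$. It is a finite union of translated subtori by \cite{GL}, hence finite. If $\chi(\cG)=1$, the Fourier--Mukai transform $\Phi(\cG)$ therefore agrees with a line bundle $N$ outside a finite set. Thus $\ch_j\Phi(\cG)=c_1(N)^j/j!$ for $j<q=\dim A$.

By \cite{Mu}, the class $\ch_j\Phi(\cG)$ is, up to sign, Poincar\'e dual to $\ch_{q-j}\cG$. If $n=\dim Z$, the latter is nonzero for $j=n$ and zero for $j=n+1<q$. So $c_1(N)\neq0$ and $c_1(N)^q=0$. A simple abelian variety carries no such line bundle.

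(3) Here $\cG$ is torsion free of rank one, so it is indecomposable. Each $A_j$ is $A$ or a point. By the Krull--Schmidt theorem, $\cG$ is either M-regular or an element of $\Pic^0(A)$. Let $D_A=\frac1m\dv\theta$, computed on $A$. Since $D_A\sim_\bQ0$, the class $c_1(\cG)$ of $-\lfloor D_A\rfloor$ equals that of the nonzero effective divisor $\{D_A\}$. Hence $\cG$ is M-regular.
\end{proof}

\begin{remark}\label{stab}
Let $\Gamma$ be a smooth curve of genus $>k$. The Abel--Jacobi map of $\Gamma^{(k)}$ is birational onto its image $W_k$. The stabilizer of $W_k$ is trivial, because it preserves the theta divisor. Thus Lemma \ref{nonvan}(1) applies to any product of such symmetric products.
\end{remark}

\subsection{Degenerations}\label{deg}

Fix a family of maps of degree $d$ over $S$. Let $B$ be a smooth projective curve, $0\in B$ a point, and $t\in\bC(B)$ a local parameter at $0$. Suppose that a punctured Zariski neighbourhood of $0$ is mapped to $S$. We pull back our families and choose projective models over $B$. This gives generically finite maps
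\[F:\cX\dashrightarrow\cY,\qquad\rho:\cX\dashrightarrow\bar\cX\]
of varieties of dimension $\dim X+1$. Let $\Theta\neq0$ be an $m$-canonical form on $\cY$ which is regular along the generic fibre of $\cY\to B$.

\begin{lemma}\label{ext}
Let $E$ be a divisor over $\cX$ which maps to $0\in B$ and satisfies $A_E(F^*\Theta)=0$. Let $\sigma\in V(E,(F^*\Theta)_E)$. Then there are a neighbourhood $B'$ of $0$ and a bicanonical form $\Sigma$ on $\cX$ such that $A_E(\Sigma)\geq0$, $\Sigma_E=\sigma$, and
\begin{equation}\label{strict}
A_{E'}(\Sigma)>\tfrac1mA_{E'}(F^*\Theta)
\end{equation}
for every divisor $E'\neq E$ over $\cX$ whose image in $B$ meets $B'$. Moreover
\begin{equation}\label{traces}
d\,\Tr_\rho\Sigma=\Tr_\rho(F^*\Tr_F\Sigma).
\end{equation}
\end{lemma}
\begin{proof}
Choose the model $\pi:\cX\to B$ smooth, containing $E$ as a divisor, and such that $D=\frac1m\dv F^*\Theta$ has simple normal crossing support. The coefficient of $E$ in $D$ is $-1$, and $(D+E)|_E=\frac1m\dv(F^*\Theta)_E$. Put $\cF=\cO_\cX(2K_\cX-\lfloor D\rfloor)$. Taking residues gives an exact sequence
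\[0\to\cF\to\cF(E)\to\cO_E\bigl(2K_E-\lfloor(D+E)|_E\rfloor\bigr)\to0,\]
and $\sigma$ is a section of the last term by (\ref{sheaf}).

Koll\'ar's theorem \cite[Theorem 2.1]{Kol} says that the higher direct images of the canonical sheaf of a smooth projective variety under a surjective morphism are torsion free. The sheaf $R^1\pi_*\cF$ is a direct summand of such a direct image, coming from the cyclic covering. So it is torsion free. The direct image of the last term is supported at $0$, and therefore the connecting map vanishes. Hence $\sigma$ lifts to a section $\Sigma$ of $\cF(E)$ over an affine neighbourhood $B'$ of $0$.

Over $B'$ the $m$-canonical form $\Sigma^m/F^*\Theta$ has divisor $\geq-m(E+\{D\})$. The pair $(\cX,E+\{D\})$ has simple normal crossings, and $E$ is its only component of coefficient one. So every divisor other than $E$ has positive log discrepancy. This is (\ref{strict}).

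As in (\ref{inR}), the inequalities (\ref{strict}) show that $\Sigma/(dt)^2$ restricts on a general fibre $\widetilde X$ to a section of $2K_{\widetilde X}-R$. Proposition \ref{yuk} now gives (\ref{traces}).
\end{proof}

\begin{proposition}\label{invariance}
Let $\bar Z$ be a divisor over $\bar\cX$ which maps to $0$. Assume that there are $\deg\rho$ distinct divisors $Z_j$ over $\cX$ above $\bar Z$, that $A_{Z_j}(F^*\Theta)\geq0$ for all $j$, and that
\[A_{Z_1}(F^*\Theta)=0,\qquad V(Z_1,(F^*\Theta)_{Z_1})\neq0.\]
Let $G$ be the divisor over $\cY$ below $Z_1$. Then every divisor over $\cX$ above $G$ is one of the $Z_j$.
\end{proposition}
\begin{proof}
Each $Z_j$ is unramified over $\bar Z$ and birational to it, so we identify forms on $Z_j$ with forms on $\bar Z$. For a bicanonical form $\tau$ on $G$ we set
\[\Lambda(\tau)=\sum_{Z_j\text{ above }G}e_{Z_j}^2\,F_{Z_j}^*\tau ,\]
the ramification indices being those of $F$. Thus $\Lambda$ is a linear map to the bicanonical forms on $\bar Z$.

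Let $E$ be any divisor above $G$. By (\ref{weights}) we have $A_G(\Theta)=0$ and $A_E(F^*\Theta)=0$. Take $\sigma\in V(E,(F^*\Theta)_E)$, and let $\Sigma$ be given by Lemma \ref{ext}. We compute the residues of the two sides of (\ref{traces}) along $\bar Z$.

By (\ref{strict}), the residue of $\Sigma$ is zero along every $Z_j\neq E$, and also along every divisor $\neq E$ above $G$. So $(\Tr_F\Sigma)_G=e_E^{-1}\Tr_{F_E}\sigma$. If $Z_j$ does not lie above $G$, then (\ref{weights}) and (\ref{strict}) give
\[A_{Z_j}(F^*\Tr_F\Sigma)>\tfrac1mA_{Z_j}(F^*\Theta)\geq0,\]
so this divisor contributes nothing to the right-hand side. By (\ref{residues}) we obtain
\begin{equation}\label{key}
e_E^{-1}\Lambda(\Tr_{F_E}\sigma)=
\begin{cases}d\cdot\sigma&\text{if $E$ is one of the $Z_j$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

Apply (\ref{key}) first with $E=Z_1$ and $\sigma\neq0$. This gives a form $\tau\in V(G,\Theta_G)$ with $\Lambda(\tau)\neq0$. Then apply it to an arbitrary $E$ above $G$ and to $\sigma=F_E^*\tau$. The left-hand side is a nonzero multiple of $\Lambda(\tau)$, so $E$ is one of the $Z_j$.
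\end{proof}

\subsection{Irregularity}

We shall use the strong Franchetta theorem of Mestrano \cite{Me} and Kouvidakis \cite{Kou}: for $g\geq3$, every rational section of a universal Picard variety $\Pic^e\to M_g$ is a multiple of the canonical class.

\begin{theorem}\label{irr}
Let $X$ be admissible, and assume that $X_1$ is not critical or that $r=1$. Let $f:X\dashrightarrow Y$ be dominant and generically finite of degree $d$, with $\kod(Y)\geq0$. Then the map
\[\nu:Y\dashrightarrow\Pic^{dk_1}(C_1),\qquad y\mapsto\sum_{f(x)=y}\rho_1(x),\]
is not constant.
\end{theorem}
\begin{proof}
Assume that $\nu$ is constant. All the data, including a resolution of $f$, are defined over a finitely generated $\overline\bQ$-algebra, whose spectrum dominates $\prod M_{g_i}$. We shrink this spectrum and pass to a multisection. We obtain a family of maps of degree $d$ over an irreducible variety $S$, which is finite and \'etale of some degree $N$ over a dense open set $U\subset\prod M_{g_i}$. We may assume that, for a fixed $m$, every $Y_s$ has a nonzero regular $m$-canonical form, and that every $\nu_s$ is constant.

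The $\nu_s$ form a section of the relative Picard variety of the first curve. Their sum over the fibres of $S\to U$ is a section over $U$. By the Franchetta theorem, applied with $C_2,\dots,C_r$ fixed,
\begin{equation}\label{fran}
\sum_{s\mapsto u}\nu_s=l\,K_{C_1}\quad\text{for all }u\in U,\qquad l=\frac{Ndk_1}{2g_1-2}>0.
\end{equation}
We shall contradict this on the boundary of the moduli space.

\medskip
\emph{The degeneration.} Choose curves $\Gamma_i$, of genus $g_1-2$ for $i=1$ and of genus $g_i$ for $i>1$, as follows. If $X_i$ is a symmetric product, $\Gamma_i$ is smooth with simple Jacobian. If $X_i$ is a Cartesian power, $\Gamma_i$ is a chain of $k_i$ smooth curves of genus $\geq2$. Let $T$ be a smooth curve of genus two, with a point $Q$ such that $K_T-2Q$ is not torsion. Attach $T$ at $Q$ to a smooth point of $\Gamma_1$.

Choose a pointed curve $(B,0)$ and families of stable curves $\cC_i$ near $0$, with special fibres $\Gamma_1\cup T,\Gamma_2,\dots,\Gamma_r$, such that a punctured neighbourhood of $0$ maps to $U$. After a finite base change this map has $N$ distinct liftings to $S$. Each lifting puts us in the situation of Subsection \ref{deg}, and it gives a class $\nu$ on the generic fibre of $\cC_1$.

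The curve $\Gamma_1\cup T$ is of compact type. Hence a divisor class on the generic fibre of $\cC_1$ extends, possibly after a base change, to a line bundle $L$ on $\cC_1$. Set
\[\spe(L)=L|_T-\deg(L|_T)\,Q\in J(T).\]
Changing the extension changes $L|_T$ by a multiple of $Q$. So $\spe$ is a well-defined homomorphism, compatible with extensions of the valuation ring $\cO_{B,0}$. The dualizing sheaf restricts to $K_T+Q$ on $T$, so $\spe(K)=K_T-2Q$.

\medskip
{\bf Claim}: $\spe(\nu)=0$ for each of the $N$ liftings.

\medskip
Together with (\ref{fran}) the claim gives $l(K_T-2Q)=0$, which is the desired contradiction.

To prove it, fix a lifting. Near $0$ take for $\cX$ and $\bar\cX$ the fibre products of the relative powers and symmetric products of the $\cC_i$. Consider the components of the special fibre of $\cX$ on which, for each $i$, the $k_i$ points lie on $\Gamma_i$, with one point on each component of $\Gamma_i$ in the Cartesian case. Call them $Z_j$. There are $\deg\rho$ of them, and they all lie above one divisor $\bar Z$ of $\bar\cX$. Moreover $\ord_{Z_j}t=1$.

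Choose $\Theta$ as in Subsection \ref{deg}. After multiplying it by a power of $t$ and renumbering, we have $A_{Z_j}(F^*\Theta)\geq A_{Z_1}(F^*\Theta)=0$ for all $j$. We show that $\Theta$ can be chosen so that
\begin{equation}\label{need}
V(Z_1,(F^*\Theta)_{Z_1})\neq0 .
\end{equation}

If $X_1$ is not critical, then $Z_1$ is a product of varieties $\Gamma^{(k)}$ with $g(\Gamma)>k$. In this case (\ref{need}) holds for any $\Theta$ by Remark \ref{stab}.

Suppose that $X=C_1^{(g_1-2)}$. Then $\rho$ is the identity, and $Z_1$ is birational to the simple abelian variety $J(\Gamma_1)$. For very general $s\in S$, Lemma \ref{nonvan}(2), the inclusion (\ref{inR}) and Proposition \ref{yuk} give $h^0(Y_s,2K_{Y_s})\geq2$. By semicontinuity this holds for all $s$. So there are two bicanonical forms $\Theta_1,\Theta_2$ on $\cY$, regular along the generic fibre and independent over $\bC(B)$. The function $\phi=F^*(\Theta_1/\Theta_2)$ satisfies $d\phi\wedge dt\neq0$.

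There are $a,b\in\bC(B)$ such that $a\phi+b$ restricts to a nonconstant function on $Z_1$. Otherwise we could subtract leading terms repeatedly, and find for every $p$ a Laurent polynomial $b_p$ in $t$ with $\ord_{Z_1}(\phi-b_p)\geq p$. Then $d\phi\wedge dt=d(\phi-b_p)\wedge dt$ would vanish to every order along $Z_1$. Replacing $\Theta_1$ by $a\Theta_1+b\Theta_2$, we may thus assume that $\phi|_{Z_1}$ is nonconstant. Multiplying both forms by a power of $t$, we may also assume that $A_{Z_1}(F^*\Theta_2)=0$.

Take $\Theta=\Theta_1-\lambda\Theta_2$ with $\lambda\in\bC$ general. Then
\[(F^*\Theta)_{Z_1}=(\phi|_{Z_1}-\lambda)\,(F^*\Theta_2)_{Z_1}.\]
On $J(\Gamma_1)$ the zero divisor of $\phi|_{Z_1}-\lambda$ is nonempty and reduced, and it shares no component with the divisor of the second factor. So (\ref{need}) follows from Lemma \ref{nonvan}(3) with $m=2$.

\medskip
In both cases Proposition \ref{invariance} applies. Let $\cO$ be a valuation ring above $G$ in a Galois closure of $\bC(\cX)/\bC(\cY)$. The $d$ points of $\cX$ over the generic point of $\cY$ extend to $\cO$-valued points $x_1,\dots,x_d$. By the proposition, each of them sends the closed point of ${\rm Spec}\,\cO$ to the generic point of some $Z_j$. Hence $\sum_p\rho_1(x_p)$ is a relative divisor on $\cC_1\times_B{\rm Spec}\,\cO$ which misses the nodes and the tail $T$. Its class on the generic fibre is $\nu$. Therefore $\spe(\nu)=0$, and the claim is proved.
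\end{proof}

\section{Dominant rational maps from a symmetric product}

For a single symmetric product, the map $\nu$ of Theorem \ref{irr} already separates the points of a general fibre of $f$.

\begin{theorem}\label{sym}
Let $C$ be a very general curve of genus $g$ and let $1\leq k\leq g-2$. Let $f:C^{(k)}\dashrightarrow Y$ be a dominant rational map to a smooth projective variety with $\dim Y>0$ and $\kod(Y)\geq 0$. Then $f$ is birational.
\end{theorem}
\begin{proof}
Let $a:C^{(k)}\to J(C)$ be an Abel--Jacobi map, with image $W_k$. Since ${\rm End}\,J(C)=\bZ$, a nonconstant rational map $C^{(k)}\dashrightarrow J(C)$ is a translate of $l\cdot a$ for an integer $l\neq0$. Such a map is birational onto its image. Indeed, by Remark \ref{stab}, the intersection $W_k\cap(W_k+\epsilon)$ is a proper subset of $W_k$ for every nonzero $l$-torsion point $\epsilon$. It therefore suffices to find a nonconstant rational map $Y\dashrightarrow J(C)$.

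Let $j=\dim Y$. At a general point of $C^k$, the differential of the map $C^k\dashrightarrow Y$ is an isomorphism on the span of $j$ of the coordinate directions. So for general $D_0\in C^{(k-j)}$ the map $C^{(j)}\dashrightarrow Y$, $D\mapsto f(D+D_0)$, is dominant and generically finite. Theorem \ref{irr}, applied to it, gives the required map.
\end{proof}

\begin{example}\label{sharp}
The bound cannot be improved when $k\geq2$. If $k\geq g$, compose the Abel--Jacobi map with multiplication by $2$ on $J(C)$. If $k=g-1$, then $C^{(k)}$ is birational to a symmetric theta divisor $W$, which has canonical singularities and ample canonical bundle. For general $C$ the fixed points of $-1$ on $W$ are isolated smooth points. As $\dim W\geq2$, the quotient $W/\pm1$ also has canonical singularities, and it is of general type.
\end{example}

The nonvanishing conjecture states that a smooth projective variety which is not uniruled has non-negative Kodaira dimension. It holds in dimension at most three \cite{Mi,Mo}. A proof in all dimensions has recently been announced; see \cite{NV1,NV2}.

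\begin{corollary}\label{rc}
Let $C$ be very general, let $k\leq g-2$, and let $f:C^{(k)}\dashrightarrow Y$ be dominant and not birational. If $\dim Y\leq3$, or more generally if the nonvanishing conjecture holds in dimension $\leq\dim Y$, then $Y$ is rationally connected. In particular, for $g\geq4$ every proper subfield of $\bC(C^{(2)})$ containing $\bC$ is purely transcendental.
\end{corollary}
\begin{proof}
The base of the maximal rationally connected fibration of $Y$ is not uniruled \cite{GHS}, so it has non-negative Kodaira dimension. By Theorem \ref{sym} it is a point. Rationally connected curves and surfaces are rational.
\end{proof}

\section{Cartesian powers and mixed products}

\subsection{Maps to symmetric products}
Let $X$ be admissible. We write $x_{ia}$, $1\leq a\leq k_i$, for the coordinates on its covering $\prod C_i^{k_i}$. Since the curves are very general, a rational map $X\dashrightarrow J(C_i)$ pulls back to a map of the form
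\begin{equation}\label{linear}
x\mapsto\sum_al_ax_{ia}+\text{constant},\qquad l_a\in\bZ .
\end{equation}
If $X_i$ is a symmetric product, all the $l_a$ are equal. A \emph{subproduct} of $X$ is obtained by omitting some of the symmetric products and some of the factors of the Cartesian powers. A subproduct is admissible or a point.

\begin{lemma}\label{span}
\begin{enumerate}
\item Let $C$ be a non-hyperelliptic curve of genus $g$ and let $j,j'\leq g-2$. Let $x:M\dashrightarrow C^j$ and $x'':M\dashrightarrow C^{j'}$ be dominant maps from an irreducible variety. Suppose that the class $\sum l_ax_a-\sum l''_bx''_b$ is constant, where all the coefficients are nonzero integers. Then $j=j'$ and $x''$ is a permutation of $x$.
\item Let $u:X\dashrightarrow C_i^{(j)}$ be dominant, with $1\leq j\leq g_i-2$. Then $u(x)=\sum_{a\in I}x_{ia}$ for a set $I$ of $j$ indices. If $X_i$ is a symmetric product, then $j=k_i$.
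\end{enumerate}
\end{lemma}
\begin{proof}
(1) Differentiate the relation at a general point of $M$. We find that the points $x_a$ and the points $x''_b$ have the same linear span on the canonical curve. By the general position theorem \cite[Chapter III]{ACGH}, the span of at most $g-2$ general points contains no further point of the curve.

(2) The composition of $u$ with the Abel--Jacobi map has the form (\ref{linear}). Let $I$ be the set of indices with $l_a\neq0$. Pass to a covering on which the points of $u(x)$ are ordered, and apply (1).
\end{proof}

\subsection{Classification of the images}

\begin{proposition}\label{factor}
Let $X$ be admissible, and let $f:X\dashrightarrow Y$ be dominant and generically finite with $\kod(Y)\geq0$. Then $\rho:X\to\bar X$ factors through $f$.
\end{proposition}
\begin{proof}
We use induction on $\dim X$. Number the factors so that $X_1$ is not critical, unless $r=1$. By Theorem \ref{irr}, the map $\nu\circ f$ has the form (\ref{linear}) with $i=1$ and with some $l_a\neq0$. Write $X=X'\times X''$, where $X'$ is the subproduct given by the coordinates with $l_a\neq0$. Let $\rho':X'\to\bar X'$ and $\rho'':X''\to\bar X''$ be the natural maps.

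Let $M\subset X\times X$ be an irreducible component of the closure of $\{f(x)=f(z)\}$ which dominates both factors. Let $(x,z)$ be a general point of $M$, with $x=(x',x'')$ and $z=(z',z'')$. We must show that $\rho(x)=\rho(z)$. Lemma \ref{span}(1) gives $\rho'(x')=\rho'(z')$. As this holds for every $M$, the map $x\mapsto\rho'(x')$ descends to a map $h:Y\dashrightarrow\bar X'$. If $X''$ is a point we are done.

Otherwise, note that on $M$ the point $z'$ is obtained from $x'$ by a fixed permutation. So each component of the fibre of $M$ over a general $x'$ dominates both $\{x'\}\times X''$ and $\{z'\}\times X''$. These two varieties therefore have the same image $Y'$ in $Y$. It is a component of a general fibre of $h$, so $\kod(Y')\geq0$ by adjunction.

By induction there is a map $h':Y'\dashrightarrow\bar X''$ with $h'\circ f(z',\cdot)=\rho''$. The map $h'\circ f(x',\cdot):X''\dashrightarrow\bar X''$ is dominant, so it also equals $\rho''$, by Lemma \ref{span}(2). Since $f(x)=f(z)$, we get $\rho''(x'')=\rho''(z'')$. Together with $\rho'(x')=\rho'(z')$, this gives $\rho(x)=\rho(z)$.
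\end{proof}

\begin{theorem}\label{prod}
Let $X$ be admissible, and let $f:X\dashrightarrow Y$ be a dominant rational map with $\kod(Y)\geq0$. Then $f$ is birationally equivalent to a map $X\to X'\to X'/H$, where $X'$ is a subproduct and $H$ is a group of permutations of equal factors of $X'$.
\end{theorem}
\begin{proof}
We may assume that $\dim Y>0$. As in the proof of Theorem \ref{sym}, we can fix all but $\dim Y$ suitable coordinates at general values so as to obtain an admissible product $X^*$ and a dominant generically finite map $X^*\dashrightarrow Y$. Proposition \ref{factor} gives a dominant generically finite map $u:Y\dashrightarrow\bar X^*$.

By Lemma \ref{span}(2), the map $u\circ f$ is the projection onto a subproduct $X'$, followed by the natural map $X'\to\bar X'=\bar X^*$. The field $\bC(Y)$ is algebraic over $\bC(\bar X')$, and $\bC(X')$ is algebraically closed in $\bC(X)$. Hence
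\[\bC(\bar X')\subset\bC(Y)\subset\bC(X').\]
The extension $\bC(X')/\bC(\bar X')$ is Galois, and its group consists of the permutations of equal factors. The theorem follows.
\end{proof}

\begin{remark}
Thus $\bC(X)$ has only finitely many subfields containing $\bC$ of non-negative Kodaira dimension, and all of them are of general type. For instance, a product of two very general curves of genera $\geq4$ and $\geq3$ dominates only ruled surfaces with degree $>1$. For very general $C$ of genus $\geq6$, the only non-ruled surfaces dominated by $C\times C$ are, birationally, $C\times C$ and $C^{(2)}$.
\end{remark}

\begin{thebibliography}{ACGH}

\bibitem[AC]{AC} E. Arbarello, M. Cornalba, \emph{Su una congettura di Petri}, Comment. Math. Helv. 56 (1981), 1--38.

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.

\bibitem[BP]{BP} F. Bastianelli, G. P. Pirola, \emph{On dominant rational maps from products of curves to surfaces of general type}, arXiv:1206.4496.

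\bibitem[CJ]{CJ} J. A. Chen, Z. Jiang, \emph{Positivity in varieties of maximal Albanese dimension}, J. Reine Angew. Math. 736 (2018), 225--253.

\bibitem[EL]{EL} L. Ein, R. Lazarsfeld, \emph{Singularities of theta divisors and the birational geometry of irregular varieties}, J. Amer. Math. Soc. 10 (1997), 243--258.

\bibitem[EV]{EV} H. Esnault, E. Viehweg, \emph{Lectures on vanishing theorems}, Birkh\"auser, 1992.

\bibitem[GHS]{GHS} T. Graber, J. Harris, J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003), 57--67.

\bibitem[GL]{GL} M. Green, R. Lazarsfeld, \emph{Higher obstructions to deforming cohomology groups of line bundles}, J. Amer. Math. Soc. 4 (1991), 87--103.

\bibitem[GP]{GP} L. Guerra, G. P. Pirola, \emph{On rational maps from a general surface in $\bP^3$ to surfaces of general type}, Adv. Geom. 8 (2008), 289--307.

\bibitem[Kol]{Kol} J. Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of Math. 123 (1986), 11--42.

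\bibitem[Kou]{Kou} A. Kouvidakis, \emph{The Picard group of the universal Picard varieties over the moduli space of curves}, J. Differential Geom. 34 (1991), 839--850.

\bibitem[LLZ]{LLZ} Y. Lee, Y. Luo, D.-Q. Zhang, \emph{Morphisms from a very general hypersurface}, arXiv:1908.06894.

\bibitem[LP1]{LP1} Y. Lee, G. P. Pirola, \emph{On subfields of the function field of a general surface in $\bP^3$}, Int. Math. Res. Not. (2015).

\bibitem[LP2]{LP2} Y. Lee, G. P. Pirola, \emph{On rational maps from the product of two general curves}, arXiv:1411.4263.

\bibitem[Me]{Me} N. Mestrano, \emph{Conjecture de Franchetta forte}, Invent. Math. 87 (1987), 365--376.

\bibitem[Mi]{Mi} Y. Miyaoka, \emph{On the Kodaira dimension of minimal threefolds}, Math. Ann. 281 (1988), 325--332.

\bibitem[Mo]{Mo} S. Mori, \emph{Flip theorem and the existence of minimal models for 3-folds}, J. Amer. Math. Soc. 1 (1988), 117--253.

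\bibitem[Mu]{Mu} S. Mukai, \emph{Fourier functor and its application to the moduli of bundles on an abelian variety}, Adv. Stud. Pure Math. 10 (1987), 515--550.

\bibitem[MN]{MN} M. Musta\c{t}\u{a}, J. Nicaise, \emph{Weight functions on non-archimedean analytic spaces and the Kontsevich--Soibelman skeleton}, Algebr. Geom. 2 (2015), 365--404.

\bibitem[NV1]{NV1} \emph{Jet estimates and canonical non-vanishing -- A survey}, arXiv:2612.21064.

\bibitem[NV2]{NV2} \emph{Log abundance via pluricanonical nonvanishing}, arXiv:2612.25116.

\bibitem[PP1]{PP1} G. Pareschi, M. Popa, \emph{Regularity on abelian varieties I}, J. Amer. Math. Soc. 16 (2003), 285--302.

\bibitem[PP2]{PP2} G. Pareschi, M. Popa, \emph{Strong generic vanishing and a higher-dimensional Castelnuovo--de Franchis inequality}, Duke Math. J. 150 (2009), 269--285.

\bibitem[VZ]{VZ} E. Viehweg, K. Zuo, \emph{On the isotriviality of families of projective manifolds over curves}, J. Algebraic Geom. 10 (2001), 781--799.

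\end{thebibliography}

\end{document}
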